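\documentclass[12pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\p}{\partial}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\osupp}{\operatorname{osupp}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the linearized monotonicity test]{A short proof of the linearized monotonicity test for time harmonic elastic waves}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Eberle-Blick and Pohjola showed that a linearized monotonicity test locates inclusions in an elastic body from time harmonic boundary measurements, and that it can single out the inclusions in the shear modulus. We give a short, self-contained proof of their theorem. The two original localization constructions are replaced by one duality argument, which leads to a scalar Helmholtz equation. The proof also gives an explicit range of test parameters, a uniform bound for the number of negative eigenvalues, and the result on the shear modulus with partial data.
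\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\noindent
A defect inside a solid changes the way its surface responds to a periodic load. Monotonicity methods use this change to decide, one test region at a time, where the defect lies. The purpose of this paper is to simplify the theory behind the linearized monotonicity method of Eberle-Blick and Pohjola \cite{EP26}.

Let the solid occupy a bounded Lipschitz domain $\Omega\subset\R^3$ with outer unit normal $\nu$. Let $\lambda,\mu$ be its Lam\'e parameters and $\rho$ its density. A traction $g$ oscillating at the frequency $\omega\in\R\setminus\{0\}$ causes a displacement $u$ that satisfies the Navier system
\begin{equation}\label{eq_bvp}
\begin{cases}
\nabla\cdot(\C\,\hat\nabla u)+\omega^2\rho u=0 & \text{in }\Omega,\\
(\C\,\hat\nabla u)\nu=g & \text{on }\Gamma_N,\\
u=0 & \text{on }\Gamma_D.
\end{cases}
\end{equation}
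Here $\hat\nabla u=\frac12(\nabla u+(\nabla u)^T)$ and $\C\,\hat\nabla u=2\mu\hat\nabla u+\lambda(\nabla\cdot u)\mathrm{Id}$. The sets $\Gamma_N\neq\emptyset$ and $\Gamma_D$ are disjoint and open in $\p\Omega$, and their closures cover $\p\Omega$. The data is the Neumann-to-Dirichlet map
$$
\Lambda:L^2(\Gamma_N)^3\to L^2(\Gamma_N)^3,\qquad \Lambda g=u|_{\Gamma_N}.
$$

\medskip
\noindent
We look for the set $D$ on which $(\lambda,\mu,\rho)$ differs from a constant background $(\lambda_0,\mu_0,\rho_0)$. Let $\Lambda_0$ be the map of the background and $\Lambda_0'$ its Fr\'echet derivative with respect to the coefficients. Given a set $B\subset\Omega$ and numbers $\alpha_j\geq0$, the test counts the negative eigenvalues of
\begin{equation}\label{eq_T}
T:=\Lambda_0+\Lambda_0'[\alpha_1\chi_B,\alpha_2\chi_B,-\alpha_3\chi_B]-\Lambda.
\end{equation}
The main result of \cite{EP26}, Theorem 6.1 there,\footnote{All numbering and comparisons refer to the arXiv version of \cite{EP26}.} concerns inclusions that are stiffer or lighter than the background, and it has three parts. The count is finite if $B$ lies in the inclusions that are tested for and the $\alpha_j$ are small. It is infinite if $B$ is not contained in the outer support $\osupp(D)$, which is $D$ together with its cavities. Finally, if $\rho=\rho_0$, $\Gamma_N=\p\Omega$ and only $\alpha_2$ is non-zero, the count is infinite as soon as $B$ is not contained in $\osupp(\mu-\mu_0)$. The last part is what separates $\mu$ from $\lambda$.

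We prove all three parts in Theorem \ref{thm_main}, using only textbook results. The argument gives somewhat more. The third part holds for any $\Gamma_N$, and it has a version for variable density. The boundary need only be Lipschitz instead of $C^{1,1}$. In the first part the smallness condition is explicit, and the count is bounded by a number that depends on neither $B$ nor the inclusions. The existence of a uniform bound was suggested in \cite[Remark 6.2]{EP26}; in \cite{Eb25} a threshold is obtained by maximizing over a fixed finite family of test sets.

\medskip
\noindent
Monotonicity tests originate in electrical impedance tomography \cite{TR02}. They were justified in \cite{HU13} by means of the localized potentials of \cite{Ge08}. Harrach, Pohjola and Salo \cite{HPS19} treated the Helmholtz equation, for which the monotonicity inequalities hold on a subspace of finite codimension. Static elasticity is studied in \cite{EH21,EGH25}, the non-linearized test for \eqref{eq_bvp} in \cite{EP24}, and elastic scattering in the plane in \cite{HX26}.

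The works closest to ours are \cite{EP26} and the recent paper \cite{GHP26} of Garde, Hyv\"onen and Pohjola. The proof in \cite{EP26} uses two families of localized solutions. One has non-zero divergence and is taken from \cite{EP24}, and the other is divergence free. Each is built with the help of a Maxwell system and a Runge approximation under finitely many constraints. In \cite{GHP26} the shear modulus is separated in the static pure traction problem. The localized solutions are again divergence free. They are gradients of harmonic functions, obtained by a constrained Runge approximation. Non-zero fields of this form do not solve the equation when $\omega\neq0$.

\medskip
\noindent
Our proof rests on two observations. The first is that divergence free \emph{solutions} are not needed. It suffices that the divergence is small where $\lambda\neq\lambda_0$, and by duality this only requires divergence free \emph{test functions} in the adjoint problem. Put differently, the perturbation of $\lambda$ enters the adjoint problem as a gradient source, which disappears when we take the curl. Each component of the curl then solves a scalar Helmholtz equation, and can be continued analytically straight through the inclusion in $\lambda$. This gives the third part of the theorem. The same lines, with the divergence in place of the curl, give the second part.

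The second observation is that the approximation needs no constraints. We approximate $n$ independent waves on $B$ and obtain an $n$-dimensional space of localized solutions. The constraints from the monotonicity inequality then cost only a fixed number of dimensions. As a result we use no Maxwell system, no boundary value problem on a subdomain, and no unique continuation theorem for systems.

The remaining ingredients are known. The energy identities in Lemma \ref{lem_mono} are of the kind used in \cite{Ik98,HU13}, and their use up to finite codimension follows \cite{HPS19,EP24}. The duality scheme is that of Lax \cite{La56} and Malgrange \cite{Ma56}. Different terms of an energy are controlled separately in \cite{Ha09} for a scalar equation, and a dimension argument, phrased in terms of ranges of adjoint operators, appears in \cite[Section 4]{HPS19}.

\medskip
\noindent
Section \ref{sec_defs} fixes the setting and lists the standard facts we use. Section \ref{sec_frechet} contains the Fr\'echet derivative and two bounds for $T$. The localization argument is in section \ref{sec_loc}, and the theorem is stated and proved in section \ref{sec_test}. The appendix, which is not needed for the proof, explains our convention for the outer support when $\p\Omega$ is disconnected.

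\section{Definitions and preliminaries}\label{sec_defs}

\noindent
All functions are real valued. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for $L^2$ inner products and norms over $\Omega$ or $\Gamma_N$, and $|B|$ for the Lebesgue measure of a set $B$.

The media are those of \cite{EP26}. Let $\lambda_0,\mu_0,\rho_0,\delta>0$ be constants, let $D_1,D_2,D_3\Subset\Omega$ be measurable and possibly empty, and put $D:=D_1\cup D_2\cup D_3$. We assume that
\begin{equation}\label{eq_coeff}
\lambda=\lambda_0+\chi_{D_1}\psi_\lambda,\qquad
\mu=\mu_0+\chi_{D_2}\psi_\mu,\qquad
\rho=\rho_0-\chi_{D_3}\psi_\rho,
\end{equation}
where $\psi_\lambda,\psi_\mu,\psi_\rho\in L^\infty(\Omega)$ are larger than $\delta$ and $\psi_\rho<\rho_0-\delta$. As in \cite{EP26}, $\omega$ is not a resonance frequency. That is, both for $(\lambda,\mu,\rho)$ and for $(\lambda_0,\mu_0,\rho_0)$, problem \eqref{eq_bvp} with $g=0$ has only the zero weak solution. The test set $B\subset\Omega$ is measurable, and $\alpha=(\alpha_1,\alpha_2,\alpha_3)\in[0,\infty)^3$.

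For a measurable set $E\Subset\Omega$, let $\supp\chi_E$ be the essential support of $\chi_E$. A component of $\Omega\setminus\supp\chi_E$ is called \emph{outer} if its closure meets $\Gamma_N$. The outer support $\osupp(E)$ is what remains of $\Omega$ when the outer components are removed. In particular $\osupp(\mu-\mu_0)$ means $\osupp(D_2)$. The definition in \cite{EP26} has $\p\Omega$ in place of $\Gamma_N$, and the connection to $\Gamma_N$ is assumed in the localization step, see (4.1) there. The two definitions agree whenever $\Gamma_N$ meets every component of $\p\Omega$, for instance if $\p\Omega$ is connected or $\Gamma_N=\p\Omega$. Otherwise the theorem can fail unless $\Gamma_N$ is used. Both statements are checked in the appendix.

\medskip
\noindent
Apart from basic Hilbert space theory we use the following facts.
\begin{enumerate}
\item[(F1)] Korn's inequality: $(\|\hat\nabla v\|^2+\|v\|^2)^{1/2}$ is an equivalent norm on $H^1(\Omega)^3$. See \cite[Chapter I, Theorem 2.4]{OSY92}.
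\item[(F2)] The embedding $H^1(\Omega)\to L^2(\Omega)$ and the trace $H^1(\Omega)\to L^2(\p\Omega)$ are compact. See \cite[Chapter 3]{Mc00}.
\item[(F3)] Distributional solutions of $(\Delta+k^2)f=0$, with $k$ constant, are real analytic \cite[Section 4.4]{Ho90}. A real analytic function on a connected open set is identically zero if it vanishes on a set of positive measure \cite{Mi20}.
\end{enumerate}

\medskip
\noindent
Let $\V:=\{v\in H^1(\Omega)^3: v|_{\Gamma_D}=0\}$, and let $\tau:\V\to L^2(\Gamma_N)^3$ be the trace. For $h\in L^\infty(\Omega)^3$ define $A[h]:\V\to\V^*$ by
$$
\langle A[h]u,v\rangle:=\int_\Omega h_1(\nabla\cdot u)(\nabla\cdot v)+2h_2\,\hat\nabla u:\hat\nabla v-\omega^2h_3\,u\cdot v\,dx.
$$
Put $A:=A[\lambda,\mu,\rho]$ and $A_0:=A[\lambda_0,\mu_0,\rho_0]$, and call the corresponding symmetric bilinear forms $a$ and $a_0$. By (F1) and (F2), $A$ and $A_0$ are compact perturbations of coercive operators. They are injective by the non-resonance assumption, and hence invertible by the Fredholm alternative.

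Throughout, $u:=A^{-1}\tau^*g$ and $u_0:=A_0^{-1}\tau^*g$ denote the weak solutions with traction $g\in L^2(\Gamma_N)^3$ in the two media. Thus $\Lambda g=\tau u$, $\Lambda_0g=\tau u_0$ and
\begin{equation}\label{eq_weak}
a(u,v)=(g,\tau v)=a_0(u_0,v),\qquad v\in\V.
\end{equation}
We call $u_0$ a \emph{background solution}.

The inclusions and the test set are described by two bounded operators from $H^1(\Omega)^3$ to $Y:=L^2(\Omega)\times L^2(\Omega)^{3\times3}\times L^2(\Omega)^3$, namely
\begin{align*}
Qv&:=\big(\sqrt{\lambda-\lambda_0}\;\nabla\cdot v,\ \sqrt{2(\mu-\mu_0)}\;\hat\nabla v,\ \omega\sqrt{\rho_0-\rho}\;v\big),\\
Rv&:=\chi_B\big(\sqrt{\alpha_1}\;\nabla\cdot v,\ \sqrt{2\alpha_2}\;\hat\nabla v,\ \omega\sqrt{\alpha_3}\;v\big).
\end{align*}
With this notation
\begin{equation}\label{eq_Q}
a(v,v)=a_0(v,v)+\|Qv\|^2,\qquad v\in\V.
\end{equation}

\begin{lem}\label{lem_W}
There is a subspace $W\subset\V$ of finite codimension $M_0$, depending only on $\Omega$, $\Gamma_D$ and $\omega^2\rho_0/\mu_0$, such that
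$$
\mu_0\|\hat\nabla w\|^2-2\omega^2\rho_0\|w\|^2\geq0,\qquad w\in W.
$$
\end{lem}

\begin{proof}
Give $\V$ the Hilbert norm in (F1). By (F2) the $L^2$ inner product is represented on $\V$ by a compact self-adjoint operator. Let $t:=2\omega^2\rho_0/\mu_0$, and let $W$ be the orthogonal complement of the eigenvectors with eigenvalue larger than $1/(1+t)$. Then $W$ has finite codimension, and $(1+t)\|w\|^2\leq\|\hat\nabla w\|^2+\|w\|^2$ on $W$.
\end{proof}

\section{The Fr\'echet derivative and the monotonicity inequalities}\label{sec_frechet}

\noindent
We first express the quadratic form of the operator $T$ in \eqref{eq_T} through $R$, and then bound it from both sides.

\begin{lem}\label{lem_frechet}
The Fr\'echet derivative $\Lambda_0'$ exists, $T$ is compact and self-adjoint, and
$$
(Tg,g)=((\Lambda_0-\Lambda)g,g)-\|Ru_0\|^2.
$$
\end{lem}

\begin{proof}
For small $h$ the coefficients $(\lambda_0,\mu_0,\rho_0)+h$ have the Neumann-to-Dirichlet map $\tau(A_0+A[h])^{-1}\tau^*$. By the Neumann series this equals
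$$
\Lambda_0-\tau A_0^{-1}A[h]A_0^{-1}\tau^*+O(\|h\|_{L^\infty}^2)
$$
in operator norm. So $\Lambda_0'[h]=-\tau A_0^{-1}A[h]A_0^{-1}\tau^*$ and $(\Lambda_0'[h]g,g)=-\langle A[h]u_0,u_0\rangle$. For $h=\chi_B(\alpha_1,\alpha_2,-\alpha_3)$ the last expression is $-\|Ru_0\|^2$. The three terms of $T$ are self-adjoint because the forms are symmetric, and compact because $\tau$ is.
\end{proof}

\begin{lem}\label{lem_mono}
There is a subspace $X\subset L^2(\Gamma_N)^3$ of codimension at most $M_0$ such that
\begin{equation}\label{eq_upper}
(Tg,g)\leq\|Qu_0\|^2-\|Ru_0\|^2,\qquad g\in X.
\end{equation}
If $\max_j\alpha_j\leq\frac14\min\{\lambda_0,\mu_0,\rho_0\}$, then also
\begin{equation}\label{eq_lower}
(Tg,g)\geq\|Qu\|^2-2\|Ru\|^2,\qquad g\in X.
\end{equation}
\end{lem}

\begin{proof}
The difference $w:=u_0-u$ is linear in $g$, so $X:=\{g:w\in W\}$ has codimension at most $M_0$. Expanding the squares and using \eqref{eq_weak} and \eqref{eq_Q}, we find that
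\begin{align*}
a(w,w)&=a(u_0,u_0)-2(\Lambda_0g,g)+(\Lambda g,g)=\|Qu_0\|^2-((\Lambda_0-\Lambda)g,g),\\
a_0(w,w)&=(\Lambda_0g,g)-2(\Lambda g,g)+a_0(u,u)=((\Lambda_0-\Lambda)g,g)-\|Qu\|^2.
\end{align*}
Let $g\in X$. Then $a(w,w)\geq a_0(w,w)\geq0$ by Lemma \ref{lem_W}, so the first identity and Lemma \ref{lem_frechet} give \eqref{eq_upper}. Since $\|Ru_0\|^2\leq2\|Ru\|^2+2\|Rw\|^2$, the second identity gives
$$
(Tg,g)\geq\|Qu\|^2-2\|Ru\|^2+a_0(w,w)-2\|Rw\|^2.
$$
This implies \eqref{eq_lower}, because under the condition on $\alpha$
\begin{align*}
a_0(w,w)-2\|Rw\|^2
&\geq(\lambda_0-2\alpha_1)\|\nabla\cdot w\|^2+2(\mu_0-2\alpha_2)\|\hat\nabla w\|^2-\omega^2(\rho_0+2\alpha_3)\|w\|^2\\
&\geq\mu_0\|\hat\nabla w\|^2-2\omega^2\rho_0\|w\|^2\geq0. \qedhere
\end{align*}
\end{proof}

\section{Localization with pressure and shear waves}\label{sec_loc}

\noindent
We now make the right hand side of \eqref{eq_upper} negative on subspaces of any finite dimension. Two cases are treated together, one for pressure waves and one for shear waves. Each consists of an operator $P$ from scalar functions to vector fields, a constant $c$ and a set $E$:
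$$
\begin{array}{llll}
\text{(p)}\quad & P\phi:=\nabla\phi, & c:=\lambda_0+2\mu_0,\quad & E:=D,\\[1mm]
\text{(s)} & P\phi:=(\p_2\phi,-\p_1\phi,0),\quad & c:=\mu_0, & E:=D_2\cup D_3.
\end{array}
$$
Let $L_0:=\mu_0\Delta+(\lambda_0+\mu_0)\nabla\nabla\cdot{}+\omega^2\rho_0$ be the Navier operator of the background, and let $H:=c\Delta+\omega^2\rho_0$. For $\phi\in C^\infty(\R^3)$ we have in both cases
\begin{gather}
L_0P\phi=PH\phi,\label{eq_LP}\\
QP\phi=0\quad\text{if }\supp\phi\cap\supp\chi_E=\emptyset.\label{eq_QP}
\end{gather}
In case (s) both facts use $\nabla\cdot P\phi=0$. This is why $E$ need not contain $D_1$ in that case.

\begin{lem}\label{lem_runge}
In either case, suppose that $B$ is contained in a closed ball $Z\subset\Omega\setminus\osupp(E)$. Let $f\in C^\infty(\R^3)$ satisfy $Hf=0$. Then there are background solutions $v_m$ such that
$$
Qv_m\to0\quad\text{and}\quad Rv_m\to RPf\quad\text{in }Y.
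$$
\end{lem}

\begin{proof}
Let $(y_1,y_2)\in Y\times Y$ be orthogonal to $(Qu_0,Ru_0)$ for every background solution $u_0$. It suffices to show that it is also orthogonal to $(0,RPf)$. Since $A_0$ is invertible, there is a $z\in\V$ with
\begin{equation}\label{eq_adjoint}
a_0(z,v)=(y_1,Qv)+(y_2,Rv),\qquad v\in\V.
\end{equation}
Taking $v=u_0$ gives $(g,\tau z)=a_0(u_0,z)=0$ for all $g$. Hence $z=0$ on $\Gamma_N$.

Let $U$ be the outer component of $\Omega\setminus\supp\chi_E$ that contains $Z$. Take an open ball $O$, centered at a point of $\ov U\cap\Gamma_N$, so small that $O\cap\p\Omega\subset\Gamma_N$ and $O\cap\supp\chi_E=\emptyset$. The open set $G:=U\cup O$ is connected and meets neither $\Gamma_D$ nor $\supp\chi_E$. Extend $z$ by zero outside $\Omega$. As its trace vanishes on $O\cap\p\Omega$, we have $z\in H^1(G)^3$. Define $\zeta\in L^2(G)$ by
$$
\zeta:=\nabla\cdot z\quad\text{in case (p)},\qquad \zeta:=\p_2z_1-\p_1z_2\quad\text{in case (s)}.
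$$
If $\phi\in C_c^\infty(G)$, then $P\phi|_\Omega\in\V$, and $QP\phi=0$ by \eqref{eq_QP}. We insert $v=P\phi$ in \eqref{eq_adjoint}, integrate by parts and use \eqref{eq_LP}, which gives
\begin{equation}\label{eq_key}
(y_2,RP\phi)=a_0(z,P\phi)=-\int_G z\cdot PH\phi\,dx=\int_G\zeta\,H\phi\,dx.
\end{equation}

The left hand side is zero if $\phi$ is supported in $G\setminus Z$. Thus $H\zeta=0$ in $G\setminus Z$. This set is connected, since a path in $G$ can be led around $Z$ on a slightly larger sphere. It contains the non-empty open set $O\setminus\ov\Omega$, where $\zeta=0$. By (F3), $\zeta=0$ in all of $G\setminus Z$.

Now choose $\phi\in C_c^\infty(G)$ equal to $f$ near $Z$. Then $H\phi=0$ on $Z$ and $\zeta=0$ off $Z$, so \eqref{eq_key} gives $(y_2,RPf)=(y_2,RP\phi)=0$.
\end{proof}

\begin{prop}\label{prop_loc}
Let $B$ be as in Lemma \ref{lem_runge}, with $|B|>0$. Assume that $\alpha\neq0$ in case \textup{(p)}, and that $(\alpha_2,\alpha_3)\neq0$ in case \textup{(s)}. Then for every $n$ there is an $n$-dimensional subspace $X_n\subset L^2(\Gamma_N)^3$ such that
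$$
\|Qu_0\|^2-\|Ru_0\|^2<0,\qquad g\in X_n\setminus\{0\}.
$$
\end{prop}

\begin{proof}
Let $k:=\omega\sqrt{\rho_0/c}$, and let $\mathcal F$ be the linear span of the plane waves
$$
\cos\big(k(x_1\cos\theta+x_2\sin\theta)\big),\qquad 0\leq\theta<\pi.
$$
This space is infinite dimensional, and its elements satisfy $Hf=0$ and $\p_3f=0$.

The map $RP$ is injective on $\mathcal F$. To see this, let $v=Pf$ and $Rv=0$. By (F3), each of $\nabla\cdot v$, $\hat\nabla v$ and $v$ whose weight $\alpha_j$ is positive vanishes on $\R^3$. In case (p) it follows that $\Delta f=\nabla\cdot v=0$. In case (s) it follows that $\hat\nabla v=0$. Then $\omega^2\rho_0v=L_0v=0$ by \eqref{eq_LP}, so $\nabla f=0$ and again $\Delta f=0$. In both cases $Hf=0$ now forces $f=0$.

We can therefore choose $f_1,\dots,f_n\in\mathcal F$ such that the $RPf_i$ are orthonormal. By Lemma \ref{lem_runge} there are background solutions $v_1,\dots,v_n$ for which the symmetric matrix
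$$
\big[(Qv_i,Qv_j)-(Rv_i,Rv_j)\big]_{i,j=1}^n
$$
is so close to $-\mathrm{Id}$ that it is negative definite. Their tractions are then linearly independent, and they span the required space $X_n$.
\end{proof}

\section{The linearized monotonicity test}\label{sec_test}

\noindent
Let $\mathcal N$ be the number of negative eigenvalues of $T$, counted with multiplicity. By the spectral theorem, $\mathcal N$ is the supremum of the dimensions of the subspaces on which $(Tg,g)$ is negative definite.

\begin{thm}\label{thm_main}
Under the assumptions of section \ref{sec_defs}, let $\gamma_0:=\frac14\min\{\delta,\lambda_0,\mu_0,\rho_0\}$ and let $M_0$ be as in Lemma \ref{lem_W}.
\begin{enumerate}
\item Let $I\subset\{1,2,3\}$. If $B\subset D_j$ and $\alpha_j\leq\gamma_0$ for $j\in I$, and $\alpha_j=0$ for $j\notin I$, then $\mathcal N\leq M_0<\infty$.

\item If $|B\setminus\osupp(D)|>0$ and $\alpha\neq0$, then $\mathcal N=\infty$.

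\item If $|B\setminus\osupp(D_2\cup D_3)|>0$ and $(\alpha_2,\alpha_3)\neq0$, then $\mathcal N=\infty$. In particular, $\mathcal N=\infty$ if $\rho=\rho_0$, $|B\setminus\osupp(\mu-\mu_0)|>0$ and $\alpha=(0,\alpha_2,0)\neq0$.
\end{enumerate}
\end{thm}

\begin{proof}
In part (1), the functions $2\alpha_1\chi_B$, $2\alpha_2\chi_B$ and $2\alpha_3\chi_B$ are by \eqref{eq_coeff} at most $\lambda-\lambda_0$, $\mu-\mu_0$ and $\rho_0-\rho$, respectively. Hence $2\|Ru\|^2\leq\|Qu\|^2$, and \eqref{eq_lower} shows that $(Tg,g)\geq0$ on $X$. As $X$ has codimension at most $M_0$, we get $\mathcal N\leq M_0$.

\medskip
\noindent
For part (2) we use case (p) of section \ref{sec_loc}, and for part (3) case (s). The open set $\Omega\setminus\osupp(E)$ is a countable union of closed balls, and one of them, say $Z$, has $|B\cap Z|>0$. Replacing $B$ by $B\cap Z$ can only increase $(Tg,g)$, by Lemma \ref{lem_frechet}, and so can only decrease $\mathcal N$. We may thus assume that $B\subset Z$. By Proposition \ref{prop_loc} and \eqref{eq_upper}, the form $(Tg,g)$ is negative definite on $X_n\cap X$. Hence $\mathcal N\geq n-M_0$ for every $n$.
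\end{proof}

\begin{rem}
Theorem \ref{thm_main} contains \cite[Theorem 6.1]{EP26}. The wording differs in the following ways.
\begin{itemize}
\item The hypothesis there is $B\not\subset\osupp(E)$. This is equivalent to $|B\setminus\osupp(E)|>0$ if $B$ is open or the closure of an open set, as are the balls and cubes used there. Some restriction of this kind is implicit, since $T$ does not change when a null set is added to $B$.
\item The set written as $\osupp(\mu)$ in part (3) there is $\osupp(\mu-\mu_0)$, as its proof shows. The assumption $\Gamma_N=\p\Omega$ made in that part is not needed here.
\item Since $T$ is compact, the finiteness of $\mathcal N$ does not depend on whether multiplicities are counted.
\end{itemize}
\end{rem}

\section{Appendix}

\subsection{The two definitions of the outer support}
Let $E\Subset\Omega$ and let $U$ be a component of $\Omega\setminus\supp\chi_E$. Every point of $\p\Omega$ has a neighborhood whose intersection with $\Omega$ is connected and disjoint from $\supp\chi_E$. Hence $\ov U\cap\p\Omega$ is open and closed in $\p\Omega$, and so is a union of components of $\p\Omega$. If $\Gamma_N$ meets all components of $\p\Omega$, it follows that $\ov U$ meets $\p\Omega$ exactly when it meets $\Gamma_N$.

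\subsection{An example with a clamped cavity}
If $\Gamma_N$ misses a component of $\p\Omega$, then part (2) can fail for the outer support taken with respect to $\p\Omega$. Let
$$
\Omega=\{1<|x|<4\},\qquad D_1=D_2=D_3=\{2<|x|<3\},\qquad B=\{1<|x|<2\},
$$
with $\Gamma_D=\{|x|=1\}$ and $\Gamma_N=\{|x|=4\}$. The outer support of $D$ with respect to $\p\Omega$ is $\ov D$, which is disjoint from $B$.

Since $\V$ contains no non-zero rigid motion, $\|\hat\nabla v\|$ is an equivalent norm on $\V$ \cite[Chapter I, Theorem 2.5]{OSY92}. So for small $\omega\neq0$ both $a_0$ and $a$ are coercive. Let $\eta$ be smooth, with $\eta=1$ for $|x|\leq2$ and $\eta=0$ for $|x|\geq3$. Then $a(u,\eta u)=0$ by \eqref{eq_weak}, and therefore
$$
\|u\|_{H^1(B)^3}^2\leq C\,a(\eta u,\eta u)=C\,a((\eta-1)u,\eta u)\leq C'\|u\|_{H^1(D)^3}^2\leq C''\|Qu\|^2.
$$
The last step is Korn's inequality on $D$, and the constants do not depend on $g$. For all small $\alpha$ we thus have $2\|Ru\|^2\leq\|Qu\|^2$, and \eqref{eq_lower} gives $\mathcal N<\infty$.

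\end{document}
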